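# Reflecting Brownian Motions in Convex Polyhedra: Densities, Time Reversal, Duality and Rank-Based Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a semimartingale reflecting Brownian motion in a convex polyhedron, with arbitrary drift, nonsingular covariance and initial law, we determine the dynamics of the time-reversed process. In the orthant, every completely-$\mathcal S$ reflection matrix is covered. The reversal is always a semimartingale. It is reflected along the mirror images of the original directions, its drift involves the logarithmic gradient of the density $p$, and the edges contribute no further term, even when they are visited. The proof rests on the estimate
$$\|\nabla p(t,\cdot)\|_{L^1}\le C\,(t\wedge1)^{-1/2},$$
which we derive from a Tanaka-type bound on the time spent near sets of codimension two. We also give a criterion for the reversal to be a Doob transform of a reflecting Brownian motion killed at the edges. Finally, we reverse time in systems of any number of rank-based particles, triple collisions included.

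## 1. Introduction

Let
$$S=\{x\in\mathbb R^d:\ \ell_i(x):=n_i\cdot x-b_i\ge0,\ 1\le i\le m\}$$
be a convex polyhedron with unit normals $n_i$, non-empty interior $S^\circ$ and no redundant constraint. Its faces are $F_i=S\cap\{\ell_i=0\}$. Given a vector $\mu$, a positive-definite matrix $\Gamma$, and directions $v_i$ with $n_i\cdot v_i=1$, we ask what becomes of the *semimartingale reflecting Brownian motion* (SRBM)
$$Z(t)=Z(0)+\mu t+B(t)+\sum_{i=1}^m v_i\,Y_i(t)\tag{1.1}$$
when time is reversed. Here $Z$ is continuous and $S$-valued, and $B$ is a Brownian motion with covariance $\Gamma$ in a filtration to which all the processes are adapted. Each $Y_i$ is continuous and nondecreasing, starts at zero, and grows only when $Z\in F_i$. With $I(x)=\{i:x\in F_i\}$, our only assumption is the standard one:

**(S)** For every $x\in\partial S$ there are positive linear combinations $v$ of $(v_i)_{i\in I(x)}$ and $\eta$ of $(n_i)_{i\in I(x)}$ such that $n_i\cdot v>0$ and $\eta\cdot v_i>0$ for all $i\in I(x)$.

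In the orthant this says that $R=(v_1,\dots,v_d)$ is completely-$\mathcal S$, a condition necessary for existence (Reiman and Williams 1988).

**Theorem 1.1** (Taylor and Williams 1993; Dai and Williams 1995). *Under* (S), *equation* (1.1) *has a weak solution from every $x\in S$, unique in law. The laws $\mathbb P_x$ form a strong Markov family, whose semigroup $(P_t)$ maps $C_b(S)$ into itself.*

Think of a Brownian particle that receives an oblique push at each contact with a wall. These pushes may drive it repeatedly into the *edges*
$$\mathcal E=\bigcup_{i\ne j}F_i\cap F_j.$$
Now film the particle and play the film backwards. Do we see a semimartingale? In which directions do the walls push? Do the edges exert a force of their own?

A reversed semimartingale need not be a semimartingale (Walsh 1982). Positive results were obtained for diffusions without boundary by Föllmer (1986), Haussmann and Pardoux (1986) and Pardoux (1986), and for smooth boundaries by Cattiaux (1988) and Petit (1997). In polyhedra, Williams (1987, 1988) treated skew-symmetric data, for which the invariant density is exponential and $\mathcal E$ is never reached. Dubédat (2004) and Kager (2007) reversed certain driftless planar motions issued from the apex of a wedge.

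Shkolnikov and Karatzas (2013) describe time reversal beyond skew symmetry as a long-standing open problem, and point to the unknown regularity of the density near the edges. Their preprint is the work closest to ours. It considers stationary processes in the orthant, under conditions of diagonal dominance and positivity of row sums. It represents the reversal by an equivalent change of measure from another SRBM, and derives a semimartingale decomposition when the density is $C^2$ and positive on the *closed* orthant. That hypothesis fails already for two queues in tandem (Example 4.2). We shall also see that the change-of-measure representation needs correction whenever skew symmetry fails.

We settle the problem under (S) alone, for every initial law. In section 3 we show that $Z(t)$ has a density $p(t,\cdot)$, smooth and positive off $\mathcal E$, with integrable gradient. In section 4 we prove that $\widehat Z(t)=Z(T-t)$ satisfies, on all of $[0,T]$,
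$$\widehat Z(t)=\widehat Z(0)+\int_0^t\Big(\Gamma\,\nabla\log p\big(T-s,\widehat Z(s)\big)-\mu\Big)ds+W(t)+\sum_i v_i^*\,\widehat Y_i(t).\tag{1.2}$$
Here $W$ is a Brownian motion of the backward filtration with covariance $\Gamma$, and
$$\widehat Y_i(t)=Y_i(T)-Y_i(T-t),\qquad v_i^*=\frac{2\,\Gamma n_i}{n_i\cdot\Gamma n_i}-v_i .$$
The directions $v_i^*$ are those of the smooth and skew-symmetric theories; here they need not satisfy (S). Section 5 deals with duality and absolute continuity. Section 6 extends to any number of particles the two-particle reversal formulas of Fernholz, Ichiba, Karatzas and Prokaj (2011).

One observation drives the analysis. Local estimates give, in an averaged sense, $|\nabla p|\lesssim p/\mathrm{dist}(\cdot,\mathcal E)$. On the other hand, $\int dt/\mathrm{dist}(Z(t),\mathcal E)$ is controlled by the Itô correction terms of finitely many convex functions of $Z$. It is therefore finite, because $Z$ is a semimartingale with nondegenerate noise. No finer information about the edges is needed.

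## 2. Local Times and Occupation Estimates

The map $x\mapsto\Gamma^{-1/2}x$ preserves (S) and, after renormalizing the $n_i$ and $v_i$, the form of (1.1) and (1.2). In sections 2–5 we therefore take $\Gamma$ to be the identity, so that
$$v_i=n_i+q_i,\qquad v_i^*=n_i-q_i,\qquad q_i\cdot n_i=0 .$$
We put $\mathcal L=\frac12\Delta+\mu\cdot\nabla$ and $\mathcal L^*=\frac12\Delta-\mu\cdot\nabla$. Open balls are denoted by $U(y,r)$, and surface measure by $\lambda$. The initial law is arbitrary, and constants $C$ never depend on it. The function
$$\delta(x)=1\wedge\min_{i\ne j}\ \max\big(\ell_i(x),\ell_j(x)\big),\qquad x\in S,$$
is $1$-Lipschitz and vanishes exactly on $\mathcal E$.

### 2.1 Moments

If $I\neq\emptyset$ and $F_I:=\bigcap_{i\in I}F_i\ne\emptyset$, there is an affine function $\xi_I$ with
$$C^{-1}\sum_{i\in I}\ell_i\le\xi_I\le C\sum_{i\in I}\ell_i\ \text{ on }S,\qquad v_i\cdot\nabla\xi_I\ge1\ \text{ for }i\in I.\tag{2.1}$$
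Indeed, take $x$ in the relative interior of $F_I$ and a suitable multiple $\sum_{j\in I(x)}c_jn_j$ of the vector $\eta$ in (S), and set $\xi_I=\sum_{j\in I(x)} c_j\ell_j$. This function vanishes on $F_I$. The upper bound thus follows from the inequality $\mathrm{dist}(\cdot,F_I)\le C\sum_{i\in I}\ell_i$ on $S$ (Hoffman 1952).

The next proof contains a local form of the oscillation inequality of Bernard and El Kharroubi (1991); see also Kang and Williams (2007).

**Lemma 2.1.** *For all $t>0$,*
$$\mathbb E\Big[\sup_{s\le t}|Z(s)-Z(0)|+\sum_iY_i(t)\Big]\le C(\sqrt t+t).$$

*Proof.* For a time interval $[a,b]$, let $\omega>0$ be the oscillation of $s\mapsto\mu s+B(s)$, and let $y$ be the increment of $\sum_iY_i$. The oscillation of $Z$ is at most $\omega+y\max_i|v_i|$.

We claim that $y\le C_I\,\omega$ if only the $Y_i$ with $i\in I$ grow on $[a,b]$ and $F_I\neq\emptyset$. This is trivial for $I=\emptyset$. Suppose it holds with a constant $C'$ for all proper subsets of $I$, and that $y>(C'+1)\omega$. Choose $a'$ so that $\sum_iY_i$ increases by exactly $(C'+1)\omega$ on $[a',b]$. By the induction hypothesis every $Y_i$, $i\in I$, grows there. Thus $Z$ visits each of these faces during $[a',b]$, and $\ell_i(Z(b))\le C\omega$ for $i\in I$. From (1.1) and (2.1),
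$$y\le\xi_I(Z(b))-\xi_I(Z(a))+|\nabla\xi_I|\,\omega\le C\omega ,$$
and the claim follows.

If $F_I=\emptyset$, then $\sum_{i\in I}\ell_i$ attains a positive minimum on $S$. Hence there is $\varepsilon_0>0$ such that, for every $x\in S$, the set $I=\{i:\ell_i(x)\le\varepsilon_0\}$ is empty or has $F_I\neq\emptyset$. Apply the claim with $x=Z(a)$, up to the exit of $Z$ from $U(x,\varepsilon_0)$. For a suitable $\varepsilon_1>0$, we find that $\omega\le\varepsilon_1$ rules out this exit and gives $y\le C\omega$.

Now cut $[0,1]$ at the successive times at which $\mu s+B(s)$ has moved by $\varepsilon_1/2$. The number $J$ of pieces is square-integrable. For $t\le1$, the sum $\sum_iY_i(t)$ is at most $CJ$ times the oscillation of $\mu s+B(s)$ on $[0,t]$, so the Cauchy–Schwarz inequality gives the result. For $t>1$, apply the same argument to successive unit intervals. ∎

### 2.2 Time Spent Near the Edges

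**Lemma 2.2.** *For all $t,\rho>0$ and all $i$,*
$$\mathbb E\int_0^t\mathbf 1_{\{\ell_i(Z(s))<\rho\}}\,ds\le C\rho\,(\sqrt t+t),\qquad \mathbb E\int_0^t\frac{ds}{\delta(Z(s))}\le C(\sqrt t+t).\tag{2.2}$$

*Proof.* If $f\in C^2(\mathbb R^d)$ is convex and $|\nabla f|\le1$, Itô's formula and Lemma 2.1 give
$$\mathbb E\int_0^t\Delta f(Z(s))\,ds\le C(\sqrt t+t).$$
The choice $f=(\ell_i^2+\rho^2)^{1/2}$ yields the first bound.

For the second, consider a pair $i\neq j$. If the two faces are parallel, $\max(\ell_i,\ell_j)$ is bounded away from zero. Otherwise, let $D$ be the distance to the affine subspace $\{\ell_i=\ell_j=0\}$, so that $D\le C\max(\ell_i,\ell_j)$ on $S$. This subspace has codimension two, so $f=(D^2+\varepsilon^2)^{1/2}$ satisfies
$$\Delta f=\frac{D^2+2\varepsilon^2}{(D^2+\varepsilon^2)^{3/2}}\ge\frac1{(D^2+\varepsilon^2)^{1/2}} .$$
Let $\varepsilon\downarrow0$ and sum over the pairs. ∎

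In particular, $Z$ spends zero time on $\partial S$. We also recover the boundary property of Reiman and Williams (1988).

**Lemma 2.3.** *Almost surely, for all $i$ and $t$,*
$$\int_0^t\mathbf 1_{\mathcal E}(Z)\,dY_i=0,\qquad Y_i(t)=\lim_{\varepsilon\downarrow0}\frac1{2\varepsilon}\int_0^t\mathbf 1_{\{\ell_i(Z(s))<\varepsilon\}}\,ds .\tag{2.3}$$

*Proof.* A nonnegative continuous semimartingale $\xi$ with finite-variation part $V$ satisfies
$$2\int_0^t\mathbf 1_{\{\xi=0\}}\,dV=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_0^t\mathbf 1_{\{\xi<\varepsilon\}}\,d\langle\xi\rangle ,$$
both sides being its local time at zero (Revuz and Yor 1999, VI.1.7 and VI.1.9).

Take $\xi=\xi_I(Z)$ with $|I|\ge2$. Then $\xi\ge\delta(Z)/C$, and the expression under the limit is at most $C\int_0^t\mathbf 1_{\{\xi<\varepsilon\}}\xi^{-1}ds$. This tends to zero by (2.2). So the measure $\mathbf 1_{\{\xi=0\}}dV$ vanishes. On the times at which $I(Z)=I$ it equals $\sum_{i\in I}(v_i\cdot\nabla\xi_I)\,dY_i$, whose coefficients are positive. This proves the first assertion. The second follows by taking $\xi=\ell_i(Z)$. ∎

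Thus the increments of $Y_i$ and $B$ over any interval are functionals of the path of $Z$ on that interval. From now on we use the augmented filtration of $Z$.

### 2.3 From Time Averages to Fixed Times

**Lemma 2.4.** *Let $\varphi:S\to\mathbb R$ be bounded and Borel. Suppose that $\int_0^t|P_s\varphi(x)|\,ds\le A\sqrt t$ for all $x\in S$ and $t\le1$. Then $\sup_x|P_t\varphi(x)|\le CA\,(t\wedge1)^{-1/2}$ for all $t>0$.*

*Proof.* It suffices to bound the finite number $A_*=\sup_{t\le1}\sup_x\sqrt t\,|P_t\varphi(x)|$. Fix $t\le1$ and $\varepsilon\in(0,1)$, and put $\rho=\varepsilon\sqrt t$. Let $\tau_0$ be the first time at which $\min_i\ell_i(Z)\ge\rho$. Let $\tau$ be the subsequent exit time from $U(Z(\tau_0),\rho)\subset S^\circ$.

On $[\tau_0,\tau]$ the process is a Brownian motion with drift, whose Girsanov density is at most $e^{|\mu|}$. Without drift, the exit time and exit position are independent. The position is uniform, and the time has mean $\rho^2/d$ and a density bounded by $C\rho^{-2}$. The strong Markov property therefore gives
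$$\big|\mathbb E_x[\varphi(Z(t));\tau\le t/2]\big|\le\mathbb E_x\big[|P_{t-\tau}\varphi(Z(\tau))|;\tau\le t/2\big]\le C\rho^{-2}A\sqrt t .$$
By (2.2) we have $\mathbb P_x(\tau_0>t/4)\le C\varepsilon$, and hence $\mathbb P_x(\tau>t/2)\le C\varepsilon$. On this last event we apply the Markov property at time $t/2$. Altogether,
$$A_*\le C\varepsilon^{-2}A+C\varepsilon A_* ,$$
and it remains to choose $\varepsilon$ small. ∎

With $\varphi=\mathbf 1_{\partial S}$ and $A=0$, we obtain $\mathbb P(Z(t)\in\partial S)=0$ for *every* $t>0$.

## 3. Densities

### 3.1 The Half-Space

Consider a single constraint $H=\{\ell\ge0\}$, with normal $n$, direction $v=n+q$, and $v^*=n-q$. Let $G_t$ be the Gaussian kernel on $\mathbb R^d$, and put $\bar x=x-2\ell(x)n$. The SRBM in $H$ has transition density
$$k(t,x,y)=e^{\mu\cdot(y-x)-|\mu|^2t/2}\Big[G_t(y-x)-G_t(y-\bar x)-2\int_0^\infty e^{-(\mu\cdot v)l}\,(n\cdot\nabla G_t)(y-\bar x+lv^*)\,dl\Big].\tag{3.1}$$

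To see this, first take $\mu=0$. The first two terms account for the event $\{Y(t)=0\}$. On its complement, $(\ell(Z(t)),Y(t))$ has the classical density $-2\phi_t'(\ell(x)+a+l)\,da\,dl$, where $\phi_t$ is the one-dimensional Gaussian kernel. The tangential displacement is an independent Gaussian vector plus $qY(t)$. Girsanov's theorem, with $y-x-lv$ as the displacement of the driving motion, then restores the drift. Fernholz et al. (2011, section 6) use the same method for two particles.

The vector $z=y-\bar x+lv^*$ satisfies $|z|\ge n\cdot z\ge l$. Hence $|y-x|\le|y-\bar x|\le(1+|v^*|)|z|$, and so $|z|\ge(|x-y|+l)/C$. Differentiating under the integral, we see that $k$ is smooth on $(0,\infty)\times H\times H$ and that, for $t\le1$,
$$|\partial_t^j\partial_x^\alpha\partial_y^\beta k(t,x,y)|\le C_{j,\alpha,\beta}\;t^{-(d+2j+|\alpha|+|\beta|)/2}\,e^{-|x-y|^2/(Ct)} .\tag{3.2}$$
Moreover,
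$$\partial_tk=\mathcal L_xk=\mathcal L_y^*k,\qquad v\cdot\nabla_xk=0\ \ (x\in\partial H),\qquad v^*\cdot\nabla_yk=2(\mu\cdot n)k\ \ (y\in\partial H).\tag{3.3}$$
For the boundary conditions, note that both $v\cdot\nabla_x$ and $v^*\cdot\nabla_y$ act on functions of $z$ as $\partial_l$. Apply either operator, minus $\mu\cdot v$, to the bracket in (3.1). On the relevant boundary the first two terms give $-2\,n\cdot\nabla G_t(y-\bar x)$, and the integral term gives the opposite.

Omitting the integral in (3.1) produces the kernel $k^0$ of the process killed on $\partial H$. It satisfies (3.2) and the differential equations in (3.3), and vanishes when $x$ or $y$ lies on $\partial H$.

We also need cut-off functions. There is $\theta\in(0,1)$ such that, for all $y_0\in H$ and $r>0$, some $\chi_0\in C_c^\infty(U(y_0,r))$ satisfies
$$\chi_0=1\text{ on }U(y_0,\theta r),\qquad v\cdot\nabla\chi_0=0\text{ on }\partial H,\qquad|\nabla^j\chi_0|\le Cr^{-j}\ \ (j\le2).\tag{3.4}$$
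It suffices to multiply a function of $\ell(x)$, constant near zero, by a function of $x-\ell(x)v$.

### 3.2 The Polyhedron

**Theorem 3.1.** *For every initial law and every $t>0$, the variable $Z(t)$ has a density $p(t,\cdot)$ with the following properties.*

(i) *The function $p$ is $C^\infty$ and strictly positive on $(0,\infty)\times(S\setminus\mathcal E)$, and*
$$\partial_tp=\mathcal L^*p,\qquad v_i^*\cdot\nabla p=2(\mu\cdot n_i)\,p\ \text{ on }F_i\setminus\mathcal E .\tag{3.5}$$

(ii) *For all $t>0$, we have $\int_S|\nabla p(t,y)|\,dy\le C(t\wedge1)^{-1/2}$.*

(iii) *For Borel $\varphi\ge0$,*
$$\mathbb E\int_0^\infty\varphi(t,Z(t))\,dY_i(t)=\frac12\int_0^\infty\!\!\int_{F_i}\varphi\,p\;d\lambda\,dt .\tag{3.6}$$

*Proof.* • *A local representation.* Put $r(t,y)=\frac12\min(\delta(y),\sqrt t)$. Fix $t_0>0$ and $y_0\in S\setminus\mathcal E$, and write $r=r(t_0,y_0)$. Inside $U(y_0,r)$, the only constraint that can be active is one with the smallest value of $\ell_i(y_0)$. Let $H$, $k$ and $\chi_0$ refer to it.

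Set $\chi(s,x)=a(s)\chi_0(x)$. Here $a$ is smooth, vanishes for $s\le t_0-r^2$, equals one for $s\ge t_0-r^2/2$, and has $|a'|\le Cr^{-2}$.

Let $|t-t_0|<r^2/4$, let $\psi$ be continuous with compact support in $U(y_0,\theta r/2)$, and put $u(s,x)=\int_Hk(t-s,x,y)\psi(y)\,dy$. By (3.3) and (3.4), Itô's formula for $(\chi u)(s,Z(s))$ contains no boundary terms. As $s\uparrow t$, the function $\chi u$ tends uniformly to $\psi$. We obtain $\mathbb E\,\psi(Z(t))=\int_S\psi(y)p(t,y)\,dy$, where
$$p(t,y)=\mathbb E\int_{t_0-r^2}^t\Big[k(t-s,x,y)\,(\partial_s+\mathcal L)\chi(s,x)+\nabla\chi(s,x)\cdot\nabla_xk(t-s,x,y)\Big]_{x=Z(s)}ds .\tag{3.7}$$

The passage to the limit is justified because the integrand is bounded. Indeed, for $y\in U(y_0,\theta r/2)$, the derivatives of $\chi$ vanish unless $t-s\ge r^2/4$ or $|x-y|\ge\theta r/2$. By (3.2) the integrand, extended by zero for $s\ge t$, is smooth in $(t,y)$ with bounded derivatives of every order.

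Hence $p$ is smooth up to the face, inherits (3.5) from (3.3), and satisfies
$$|\nabla p(t_0,y_0)|\le Cr^{-d-3}\int_{t_0-r^2}^{t_0}\mathbb P\big(|Z(s)-y_0|<r\big)\,ds .\tag{3.8}$$
These local densities are continuous, so they agree on overlaps. They account for all the mass, since $\mathbb P(Z(t)\in\mathcal E)=0$.

• *Positivity.* If $p(t,y)=0$ with $y\in S^\circ$, the strong maximum principle gives $p\equiv0$ on $(0,t]\times S^\circ$, which is impossible. At a zero on $F_i\setminus\mathcal E$ the tangential derivatives vanish, while Hopf's lemma gives $n_i\cdot\nabla p>0$. This contradicts (3.5).

• *The gradient.* If $|x-y|<r(t,y)$ and $0\le t-s\le r(t,y)^2$, then $r(s,x)/r(t,y)\in[\frac12,\frac32]$. For given $(s,x)$, the set of such $(t,y)$ therefore has measure at most $Cr(s,x)^{d+2}$. Integrating (3.8) and using (2.2), we get
$$\int_0^T\!\!\int_S|\nabla p|\,dy\,dt\le C\,\mathbb E\int_0^T\frac{ds}{r(s,Z(s))}\le C(\sqrt T+T).\tag{3.9}$$
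Now let $\Phi\in C_c^\infty(S^\circ;\mathbb R^d)$ with $|\Phi|\le1$. Integration by parts and (3.9), used for each starting point, show that $\varphi=\operatorname{div}\Phi$ satisfies the hypothesis of Lemma 2.4 with $A=C$. Consequently
$$\Big|\int_S\Phi\cdot\nabla p(t,\cdot)\Big|=|\mathbb E\,\varphi(Z(t))|\le C(t\wedge1)^{-1/2}.$$
Taking the supremum over $\Phi$ gives (ii).

• *The boundary measures.* Let $\varphi$ be smooth, with compact support in $(0,\infty)\times U(y_0,\delta(y_0))$ for some $y_0\in F_i\setminus\mathcal E$. On $F_i$, the function $f=\ell_i\varphi$ vanishes and satisfies $v_i\cdot\nabla f=n_i\cdot\nabla f=\varphi$. Itô's formula, followed by Green's formula and (3.5), yields
$$\mathbb E\int_0^\infty\varphi\,dY_i=-\int_0^\infty\!\!\int_Sp\,(\partial_t+\mathcal L)f\,dy\,dt=\frac12\int_0^\infty\!\!\int_{F_i}p\,\varphi\,d\lambda\,dt .$$
Neither side of (3.6) charges $\mathcal E$, by Lemma 2.3. This proves (iii). ∎

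## 4. Time Reversal

Fix $T>0$, and let $\widehat{\mathbf F}$ be the augmented filtration of $\widehat Z(t)=Z(T-t)$, $0\le t\le T$.

**Theorem 4.1.** *For every initial law, $\widehat Z$ is an $\widehat{\mathbf F}$-semimartingale on $[0,T]$. There is a standard $\widehat{\mathbf F}$-Brownian motion $W$ such that*
$$\widehat Z(t)=\widehat Z(0)+\int_0^t\Big(\nabla\log p\big(T-s,\widehat Z(s)\big)-\mu\Big)ds+W(t)+\sum_iv_i^*\,\widehat Y_i(t).\tag{4.1}$$
*The finite-variation part has expected total variation at most $C(\sqrt T+T)$.*

*Proof.* As in Pardoux (1986), we compute the conditional mean of a Brownian increment, given the future, by an integration by parts. Define
$$A(t)=B(t)+\int_0^t\nabla\log p(u,Z(u))\,du+2\sum_in_iY_i(t).$$
This process is continuous and integrable by (3.9) and Lemma 2.1, which also give the asserted bound on the variation. We shall show that
$$\mathbb E\big[(A(t)-A(s))\,\psi(Z(t))\big]=0\tag{4.2}$$
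for $0\le s<t\le T$ and every bounded Lipschitz function $\psi$.

• Put $w(u,x)=P_{t-u}\psi(x)$. This function is continuous in $x$ by Theorem 1.1. It is continuous in $u$, uniformly in $x$, by Lemma 2.1. So $M(u)=w(u,Z(u))$ is a bounded continuous martingale with $M(t)=\psi(Z(t))$.

On any cylinder over a ball compactly contained in $S^\circ$, optional stopping identifies $w$ with the classical solution of $(\partial_u+\mathcal L)w=0$ having the same continuous boundary values. Thus $w$ is smooth on $(0,t)\times S^\circ$.

By the Kunita–Watanabe inequality, $\langle M,B\rangle$ is absolutely continuous, with a derivative in $L^2(du\otimes d\mathbb P)$. By Itô's formula, this derivative equals $\nabla w(u,Z(u))$ on the open set of times at which $Z\in S^\circ$. That set has full measure. Therefore $p\nabla w$ is integrable on $(0,t)\times S$, and
$$\mathbb E\big[(B(t)-B(s))\,\psi(Z(t))\big]=\int_s^t\!\!\int_Sp\,\nabla w\,dy\,du .\tag{4.3}$$

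• In view of Theorem 3.1(ii), for almost every $u$ the product $(pw)(u,\cdot)$ belongs to $W^{1,1}(S^\circ)$. It is continuous on $S\setminus\mathcal E$, and $\lambda(\mathcal E)=0$, so its trace is its restriction to the faces. The trace is integrable by (3.6). The Gauss–Green formula for Lipschitz domains, with a cut-off at infinity, gives
$$\int_Sp\,\nabla w\,dy=-\int_Sw\,\nabla p\,dy-\sum_in_i\int_{F_i}w\,p\,d\lambda .$$
By (3.6), the right-hand side of (4.3) thus equals
$$-\,\mathbb E\int_s^tM(u)\Big(\nabla\log p(u,Z(u))\,du+2\sum_in_i\,dY_i(u)\Big).$$
The integrator is adapted and of integrable variation, so $M(u)$ may be replaced by $M(t)$. This proves (4.2).

• The increment $A(t)-A(s)$ is a functional of the path of $Z$ on $[s,t]$. By the Markov property and (4.2), its conditional mean given $(Z(u))_{t\le u\le T}$ is zero. Hence $W(t):=A(T-t)-A(T)$ is a continuous $\widehat{\mathbf F}$-martingale. It has the quadratic covariations of a standard Brownian motion, so it is one by Lévy's theorem. Finally,
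$$\widehat Z(t)-\widehat Z(0)=-\mu t+\big(B(T-t)-B(T)\big)-\sum_iv_i\widehat Y_i(t),$$
$$B(T-t)-B(T)=W(t)+\int_0^t\nabla\log p\big(T-s,\widehat Z(s)\big)\,ds+2\sum_in_i\widehat Y_i(t).$$
Since $2n_i-v_i=v_i^*$, these identities give (4.1). ∎

Undoing the linear change of variables yields (1.2). In the orthant, the reversed reflection matrix is
$$R^*=2\,\Gamma\,(\operatorname{diag}\Gamma)^{-1}-R.$$

### 4.1 The Stationary Case

Suppose that $Z$ has an invariant probability measure. By Theorem 3.1, its density $p$ belongs to $W^{1,1}(S^\circ)$ and is smooth and positive off $\mathcal E$. The stationary boundary measures are $\frac12p\,d\lambda$. The reversed stationary process has the time-independent drift $\nabla\log p-\mu$ and the directions $v_i^*$. When $p$ is exponential this drift is constant, as in Williams (1987, 1988).

**Example 4.2.** In the quadrant, take $\mu=(-1,0)$, $v_1=(1,-1)$ and $v_2=(0,1)$. This is the tandem queue of Harrison (1978). In polar coordinates $(r,\vartheta)$, its stationary density is proportional to
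$$r^{-1/2}e^{-r(1+\cos\vartheta)}\cos(\vartheta/2).$$
The reversal is reflected along $(1,1)$ and $(0,1)$, and has drift
$$-\Big(1+\frac1{2r}\Big)e_r-\frac{\tan(\vartheta/2)}{2r}\,e_\vartheta .$$
Here $p$ is unbounded, $\nabla p\notin L^{4/3}$, and $\int|\nabla p|^2/p=\infty$. Thus neither smoothness up to the corner nor a finite-energy condition is available in general.

**Remark 4.3.** In the quadrant with $v_1=(1,2)$ and $v_2=(2,1)$, the matrix $R^*$ is not completely-$\mathcal S$. No SRBM with these mirrored directions can start from the corner, and yet (4.1) holds.

## 5. Duality and Absolute Continuity

### 5.1 Killing at the Edges

For a path $\omega$, let $\zeta_k$ be the first time at which $\delta(\omega)\le1/k$ or $|\omega|\ge k$, and put $\zeta=\lim_k\zeta_k$. For a continuous $S$-valued path, $\zeta$ is the hitting time of $\mathcal E$. Before $\zeta$, only one face is active at a time. Piecing together half-space solutions, we obtain from each $y\in S\setminus\mathcal E$ a pathwise unique solution of
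$$Z^*(t)=y-\mu t+W(t)+\sum_iv_i^*\,Y_i^*(t),\qquad t<\zeta .$$
Equation (4.1) likewise has a pathwise unique, strong solution before $\zeta\wedge T$, because its drift is locally Lipschitz there. We write
$$\mathcal K(t)=\exp\Big(-2\sum_i(\mu\cdot n_i)Y_i^*(t)\Big).$$
This weight appears in Shkolnikov and Karatzas (2013).

**Proposition 5.1.** *For $0<t<T$ and every measurable functional $\Psi\ge0$ of the path on $[0,t]$,*
$$\mathbb E\big[\Psi(\widehat Z);\,t<\zeta(\widehat Z)\big]=\int_S\mathbb E_y\big[\Psi(Z^*)\,p(T-t,Z^*(t))\,\mathcal K(t);\,t<\zeta\big]\,dy .\tag{5.1}$$
*Consequently, for Borel $f,\psi\ge0$,*
$$\int_Sf(x)\,\mathbb E_x[\psi(Z(t));\,t<\zeta]\,dx=\int_S\psi(y)\,\mathbb E_y[f(Z^*(t))\,\mathcal K(t);\,t<\zeta]\,dy .\tag{5.2}$$

*Proof.* By (3.5) and Itô's formula, the process $p(T-s,Z^*(s))\,\mathcal K(s)/p(T,y)$ is the stochastic exponential of $\int\nabla\log p\cdot dW$. Stopped at $t\wedge\zeta_k$, it is a martingale. Under the corresponding change of measure, $Z^*$ solves (4.1) up to that time. Use uniqueness for the stopped equation, integrate against $p(T,y)\,dy$, and let $k\to\infty$ to obtain (5.1).

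The choice $\Psi(\omega)=\psi(\omega(0))f(\omega(t))/p(T-t,\omega(t))$ gives (5.2). ∎

### 5.2 The Role of the Ridges

Call $F_i\cap F_j$ a *ridge* if it has dimension $d-2$. In its relative interior, exactly the constraints $i$ and $j$ are active. Put
$$\kappa_{ij}=n_i\cdot q_j+n_j\cdot q_i .$$
Replacing the $v_i$ by the $v_i^*$ changes the sign of $\kappa_{ij}$. In the orthant with general covariance, $\kappa_{ij}$ has the sign of $R_{ij}\Gamma_{jj}+R_{ji}\Gamma_{ii}-2\Gamma_{ij}$, and skew symmetry means that all these numbers vanish.

We use the following result of Varadhan and Williams (1985). Consider driftless Brownian motion in a planar wedge, started off the vertex and reflected at angles $\vartheta_1,\vartheta_2\in(-\pi/2,\pi/2)$ from the normals, counted positively toward the vertex. It reaches the vertex with probability one if $\vartheta_1+\vartheta_2>0$, and with probability zero otherwise.

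Projection onto the span of $n_i$ and $n_j$ produces a wedge of opening $\beta\in(0,\pi)$, in which $\kappa_{ij}=-(\tan\vartheta_1+\tan\vartheta_2)\sin\beta$. So the vertex is reached exactly when $\kappa_{ij}<0$.

**Lemma 5.2.** *Let $G$ be the relative interior of a ridge $F_i\cap F_j$. If $\kappa_{ij}\ge0$, then almost surely $Z$ does not visit $G$ at positive times. If $\kappa_{ij}<0$, then $Z$ visits $G$ with positive probability during any given open time interval.*

*Proof.* By Girsanov's theorem we may take $\mu=0$.

A visit to $G$ at a positive time is preceded by a rational time $s$ such that $Z(s)\in S^\circ$, and such that no face other than $F_i$ and $F_j$ is touched in between. During this period the projection of $Z$ is the motion in the wedge. The first assertion follows.

Now let $\kappa_{ij}<0$ and $h>0$. Take a point of $G$ as origin, and a ball $U$ around it that meets no other face. The polyhedron $\{\ell_i\ge0,\ \ell_j\ge0\}$ satisfies (S). Its SRBM, started at an interior point $x$, reaches the ridge in finite time along a bounded path. By scaling, when started at $\varepsilon x$ it does so before time $h$ and before leaving $U$, with probability tending to one as $\varepsilon\downarrow0$. Until then it evolves as $Z$ does.

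Letting $x$ range over a ball, we obtain a set of starting points of positive measure from which $Z$ can reach $G$ before time $h$. Since $p(s,\cdot)>0$ for every $s>0$, the Markov property completes the proof. ∎

**Theorem 5.3.** *Let $0<t<T$.*

(i) *If $\kappa_{ij}\ge0$ for every ridge, then almost surely $Z$ does not visit $\mathcal E$ at positive times. Thus $\widehat Z$ is the pathwise unique, strong solution of* (4.1) *on $[0,T)$, and* (5.1) *gives its whole law on $[0,t]$.*

(ii) *If $\kappa_{ij}<0$ for some ridge, then* (5.1) *omits a set of positive probability. Moreover, the law of $\widehat Z$ on $[0,t]$ is not absolutely continuous with respect to that of any SRBM in $S$ as in Theorem 1.1, whatever its data and initial law.*

(iii) *If $\kappa_{ij}\ne0$ for some ridge, the law of $\widehat Z$ on $[0,t]$ is not equivalent to that of any such SRBM.*

*Proof.* • For the first assertion of (i), we may take $\mu=0$. Since $Z(s)$ has a density for $s>0$, it suffices to show that $\mathbb P_x(\zeta<\infty)=0$ for almost every $x$.

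Let $\mathcal E'$ be the union of the faces of $S$ of dimension at most $d-3$. For $x\notin\mathcal E$, Lemma 5.2 shows that $\zeta$ is almost surely the hitting time of $\mathcal E'$. Fix $a>0$, and for small $\varepsilon>0$ put
$$\mathcal A=\Big\{\zeta\le a,\ \sup_{s\le\zeta}|Z(s)|\le a\Big\},\qquad \mathcal N=\{y\in S:\ |y|\le a+1,\ \mathrm{dist}(y,\mathcal E')\le2\varepsilon\}.$$
Start at distance more than $\varepsilon$ from $\mathcal E'$, and let $\tau$ be the first time this distance equals $\varepsilon$. On $\mathcal A$ we have $\tau\le a$ and $|Z(\tau)|\le a$.

By Lemma 2.1 there is $c\in(0,1)$ such that, with conditional probability at least $\frac12$ given the past at $\tau$, the process stays within $\varepsilon/2$ of $Z(\tau)$ during $[\tau,\tau+c\varepsilon^2]$. If $|Z(\tau)|\le a$, it then remains in $\mathcal N$ and is not killed during this interval. Using (5.2) with $f=1$ and $\mathcal K=1$, we get
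$$\frac{c\varepsilon^2}2\int_{\{\mathrm{dist}(x,\mathcal E')>\varepsilon\}}\mathbb P_x(\mathcal A)\,dx\le\int_0^{a+1}\!\!\int_S\mathbb P_x(Z(s)\in\mathcal N,\ s<\zeta)\,dx\,ds\le(a+1)\,|\mathcal N|=O(\varepsilon^3).$$
Let $\varepsilon\downarrow0$, and then $a\to\infty$. The rest of (i) follows from subsection 5.1.

• Suppose that the law of $\widehat Z$ on $[0,t]$ is absolutely continuous with respect to that of an SRBM with directions $v_i'$. Comparison of quadratic variations shows that its covariance is the identity. By (2.3), its boundary processes are the same functionals of the path as the $\widehat Y_i$.

By Girsanov's theorem, the finite-variation part of $\widehat Z-\sum_iv_i'\widehat Y_i$ is absolutely continuous. In view of (4.1), the process $\sum_i(v_i^*-v_i')\widehat Y_i$ is then both absolutely continuous and singular, so it vanishes. The measures $d\widehat Y_i$ are mutually singular by (2.3), and each is non-zero with positive probability by (3.6). Hence $v_i'=v_i^*$ for all $i$.

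The comparison process therefore has ridge parameters $-\kappa_{ij}$. If $\kappa_{ij}<0$, Lemma 5.2 shows that $\widehat Z$ visits $G$ during $(0,t)$ with positive probability, while the comparison process does not. This proves (ii). If $\kappa_{ij}>0$ the roles are exchanged, and (iii) follows. ∎

### 5.3 Discussion

The criterion for avoiding $\mathcal E$ is due to Sarantsev (2015) for the orthant with a nonsingular $\mathcal M$-matrix of reflection. The skew-symmetric case goes back to Williams (1987).

Theorem 1 of Shkolnikov and Karatzas (2013) states (5.1), for stationary processes, without killing. This would make the law of $\widehat Z$ equivalent to that of an SRBM, which by Theorem 5.3(iii) requires skew symmetry. For instance, the planar data $\mu=(-1,-1)$, $v_1=(1,-\frac12)$, $v_2=(-\frac12,1)$ satisfy their Assumption 1. Here $\widehat Z$ visits the corner with positive probability, while the SRBM with mirrored directions never does. The *equation* that they anticipated is nevertheless valid in all cases, by Theorem 4.1.

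In case (ii), Theorem 4.1 identifies the decomposition of $\widehat Z$, but we do not claim that (4.1) has no other solution after $\zeta$. Singular covariance matrices are also outside our scope.

## 6. Rank-Based Particles

Given $g_1,\dots,g_N\in\mathbb R$ and $\sigma_1,\dots,\sigma_N>0$, consider
$$dX_i(t)=g_{r_i(X(t))}\,dt+\sigma_{r_i(X(t))}\,dB_i(t),\qquad1\le i\le N .\tag{6.1}$$
The $B_i$ are independent standard Brownian motions, and $r_i(x)$ is the rank of $x_i$ in decreasing order, with ties broken by index. From every starting point this system has a weak solution, unique in law (Bass and Pardoux 1987), which is therefore strong Markov. We put
$$\gamma_k=\frac{\sigma_k^2-\sigma_{k+1}^2}{\sigma_k^2+\sigma_{k+1}^2},\qquad 1\le k<N .$$

### 6.1 The Ranked Particles

The ranked positions $R_1\ge\dots\ge R_N$ form an SRBM with drift $g$ and covariance $\Gamma=\operatorname{diag}(\sigma_k^2)$. The boundary term of $R_k$ is $\frac12(\Lambda_k-\Lambda_{k-1})$, where $\Lambda_k$ is the collision local time of ranks $k$ and $k+1$, and $\Lambda_0=\Lambda_N=0$ (Banner and Ghomrasni 2008; Ichiba et al. 2011).

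The directions are the Euclidean normals. Their Gram matrix is positive definite, so (S) holds. If $p_R$ denotes the density of the ranked vector, (1.2) becomes
$$d\widehat R_k=\big(\sigma_k^2\,\partial_k\log p_R(T-t,\widehat R)-g_k\big)dt+\sigma_k\,dW_k+\big(\tfrac12+\gamma_k\big)d\widehat\Lambda_k-\big(\tfrac12-\gamma_{k-1}\big)d\widehat\Lambda_{k-1},$$
with independent standard Brownian motions $W_k$. Thus unequal variances turn symmetric collisions into asymmetric ones.

### 6.2 The Named Particles

Let $\mathcal T\subset\mathbb R^N$ be the set of points with at least two tied pairs of coordinates. Set $\gamma(x)=\gamma_k$ if $x$ has exactly one tied pair, occupying ranks $k$ and $k+1$, and set $\gamma(x)=0$ otherwise. Let $L_{ij}$ be the increasing process in Tanaka's formula for $|X_i-X_j|$. Write $\widehat L_{ij}(t)=L_{ij}(T)-L_{ij}(T-t)$ and $a_i(x)=\sigma^2_{r_i(x)}$.

**Theorem 6.1.** *For every initial law there is a continuous function $p\geq 0$ on $(0,\infty)\times(\mathbb R^N\setminus\mathcal T)$ such that $p(t,\cdot)$ is the density of $X(t)$ for almost every $t$, and $\int_0^T\!\int|\nabla p|\,dx\,dt<\infty$. On $[0,T]$, the process $\widehat X(t)=X(T-t)$ satisfies*
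$$d\widehat X_i=\Big(a_i(\widehat X)\,\frac{\partial_ip}{p}(T-t,\widehat X)-g_{r_i(\widehat X)}\Big)dt+\sigma_{r_i(\widehat X)}\,dW_i+\sum_{j\ne i}\gamma(\widehat X)\,d\widehat L_{ij}.\tag{6.2}$$
*Here the $W_i$ are independent standard Brownian motions of its filtration, and $\partial_ip/p:=0$ where $p=0$.*

*Proof.* Let $\Theta(x)$ be the image under $\Gamma^{-1/2}$ of the decreasing rearrangement of $x$. It maps each of the $N!$ chambers linearly, with the same absolute Jacobian, onto the normalized polyhedron $S$ of subsection 6.1. We write $Z=\Theta(X)$, and note that $\Theta^{-1}(\mathcal E)=\mathcal T$.

The bounds (2.2) apply to $Z$. In particular, $X$ spends little time near the walls, uniformly in the starting point. Weak limits of solutions of (6.1) are therefore solutions. By tightness and uniqueness, the semigroup of $X$ preserves $C_b(\mathbb R^N)$.

• *The density.* Repeat the first step of the proof of Theorem 3.1, with $\psi$ supported in $S^\circ$. Suppose that the constraint selected there concerns ranks $k$ and $k+1$. Let $\mathcal C,\mathcal C'$ be two open chambers that differ by exchanging the names in these ranks. For a smooth $\varphi$ supported in $U(y_0,r)$, put
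$$\varphi^\pm=(\mathbf 1_{\mathcal C}\pm\mathbf 1_{\mathcal C'})\,\varphi\circ\Theta .$$
These functions are even and odd, respectively, across the common wall.

If $v_k\cdot\nabla\varphi=0$ on $F_k$, then $\varphi^+$ extends to a $C^1$ function with Lipschitz gradient. The same is true of $\varphi^-$ if $\varphi=0$ on $F_k$. Itô's formula applies to such functions by mollification, since $X$ spends zero time on the walls. Off the walls, the generator of $X$ maps $\varphi^\pm$ to $(\mathcal L\varphi)^\pm$.

Take $\varphi=\chi u$, with $u$ built from the kernel (3.1) in the even case and from the killed kernel $k^0$ in the odd case. Let $p_{\mathcal C}(t,\cdot)$ denote the law of $Z(t)$ on the event $\{X(t)\in\mathcal C\}$. We find that $p_{\mathcal C}\pm p_{\mathcal C'}$ has a density given by (3.7), with the respective kernel and with the factor $(\mathbf 1_{\mathcal C}\pm\mathbf 1_{\mathcal C'})(X(s))$ inserted.

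Thus $p_{\mathcal C}$ and $p_{\mathcal C'}$ have densities that are smooth up to $F_k\setminus\mathcal E$ and satisfy (3.8). They agree on that face, because $k^0$ vanishes there. Pulling them back to the chambers defines a continuous $p$, and the argument for (3.9) gives the gradient bound.

• *The local times.* Off $\mathcal T$, both $p$ and $a_i+a_j$ are continuous across $\{x_i=x_j\}$. The occupation-time formula for $X_i-X_j$ therefore gives
$$\mathbb E\int_0^\infty\varphi(t,X(t))\,dL_{ij}(t)=\frac1{\sqrt2}\int_0^\infty\!\!\int_{\{x_i=x_j\}}(a_i+a_j)\,\varphi\,p\,d\lambda\,dt .\tag{6.3}$$
This holds first for continuous $\varphi$ with compact support in $(0,\infty)\times(\mathbb R^N\setminus\mathcal T)$, and then for all Borel $\varphi\ge0$ vanishing on $\mathcal T$.

• *The reversal.* Let $V_i$ be the martingale part of $X_i$. Define $w$ as in the proof of Theorem 4.1, using the semigroup of $X$. The argument for (4.3) gives
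$$\mathbb E\big[(V_i(t)-V_i(s))\,\psi(X(t))\big]=\int_s^t\!\!\int a_i\,p\,\partial_iw\,dx\,du .$$
Integrate by parts in each chamber. Only the walls $\{x_i=x_j\}$ contribute. On passing to the side $x_i>x_j$, the coefficient $a_i$ jumps by $\gamma\,(a_i+a_j)$. The $i$-th component of the unit normal pointing to that side is $1/\sqrt2$. By (6.3), and since $\nabla p=0$ almost everywhere on $\{p=0\}$, the last display equals
$$-\,\mathbb E\int_s^tw(u,X(u))\Big(a_i\,\frac{\partial_ip}p\,du+\sum_{j\ne i}\gamma\,dL_{ij}\Big).$$
As before, it follows that the process
$$A_i=V_i+\int_0^\cdot a_i\,\frac{\partial_ip}p\,du+\sum_{j\ne i}\int_0^\cdot\gamma\,dL_{ij}$$
gives a continuous backward martingale $A_i(T-\cdot)-A_i(T)$. These martingales are orthogonal, with quadratic variations $\int_0^\cdot a_i(\widehat X)\,ds$. Lévy's theorem provides the $W_i$, and substitution in (6.1) yields (6.2). ∎

**Remark 6.2.** For $N=2$, these local-time terms were found by Fernholz et al. (2011, section 7). Theorem 6.1 shows that triple and simultaneous collisions add nothing to them. Such collisions occur with positive probability whenever $k\mapsto\sigma_k^2$ fails to be concave (Sarantsev 2015).

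## References

Banner, A.D., Ghomrasni, R. (2008). Local times of ranked continuous semimartingales. *Stochastic Process. Appl.* 118, 1244–1253.

Bass, R.F., Pardoux, É. (1987). Uniqueness for diffusions with piecewise constant coefficients. *Probab. Theory Related Fields* 76, 557–572.

Bernard, A., El Kharroubi, A. (1991). Régulations déterministes et stochastiques dans le premier « orthant » de $\mathbb R^n$. *Stochastics Stochastics Rep.* 34, 149–167.

Cattiaux, P. (1988). Time reversal of diffusion processes with a boundary condition. *Stochastic Process. Appl.* 28, 275–292.

Dai, J.G., Williams, R.J. (1995). Existence and uniqueness of semimartingale reflecting Brownian motions in convex polyhedrons. *Theory Probab. Appl.* 40, 1–40. Correction: 50 (2006), 346–347.

Dubédat, J. (2004). Reflected planar Brownian motions, intertwining relations and crossing probabilities. *Ann. Inst. H. Poincaré Probab. Statist.* 40, 539–552.

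Fernholz, E.R., Ichiba, T., Karatzas, I., Prokaj, V. (2011). Planar diffusions with rank-based characteristics: transition probabilities, time reversal, maximality and perturbed Tanaka equations. arXiv:1108.3992.

Föllmer, H. (1986). Time reversal on Wiener space. *Lecture Notes in Math.* 1158, 119–129.

Harrison, J.M. (1978). The diffusion approximation for tandem queues in heavy traffic. *Adv. Appl. Probab.* 10, 886–905.

Haussmann, U.G., Pardoux, É. (1986). Time reversal of diffusions. *Ann. Probab.* 14, 1188–1205.

Hoffman, A.J. (1952). On approximate solutions of systems of linear inequalities. *J. Res. Nat. Bur. Standards* 49, 263–265.

Ichiba, T., Papathanakos, V., Banner, A., Karatzas, I., Fernholz, R. (2011). Hybrid Atlas models. *Ann. Appl. Probab.* 21, 609–644.

Kager, W. (2007). Reflected Brownian motion in generic triangles and wedges. *Stochastic Process. Appl.* 117, 539–549.

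Kang, W., Williams, R.J. (2007). An invariance principle for semimartingale reflecting Brownian motions in domains with piecewise smooth boundaries. *Ann. Appl. Probab.* 17, 741–779.

Pardoux, É. (1986). Grossissement d'une filtration et retournement du temps d'une diffusion. *Lecture Notes in Math.* 1204, 48–55.

Petit, F. (1997). Time reversal and reflected diffusions. *Stochastic Process. Appl.* 69, 25–53.

Reiman, M.I., Williams, R.J. (1988). A boundary property of semimartingale reflecting Brownian motions. *Probab. Theory Related Fields* 77, 87–97.

Revuz, D., Yor, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer.

Sarantsev, A. (2015). Triple and simultaneous collisions of competing Brownian particles. *Electron. J. Probab.* 20, no. 29.

Shkolnikov, M., Karatzas, I. (2013). Time-reversal of reflected Brownian motions in the orthant. arXiv:1307.4422, version of July 16, 2013.

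Taylor, L.M., Williams, R.J. (1993). Existence and uniqueness of semimartingale reflecting Brownian motions in an orthant. *Probab. Theory Related Fields* 96, 283–317.

Varadhan, S.R.S., Williams, R.J. (1985). Brownian motion in a wedge with oblique reflection. *Comm. Pure Appl. Math.* 38, 405–443.

Walsh, J.B. (1982). A non reversible semi-martingale. *Lecture Notes in Math.* 920, 212.

Williams, R.J. (1987). Reflected Brownian motion with skew symmetric data in a polyhedral domain. *Probab. Theory Related Fields* 75, 459–485.

Williams, R.J. (1988). On time-reversal of reflected Brownian motions. In *Seminar on Stochastic Processes, 1987*, 265–276. Birkhäuser.
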